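\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=25truemm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThmA}{Theorem~\ref{thm:pspace}}
\newtheorem*{ThmB}{Theorem~\ref{thm:np}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Hh}{\widehat{H}}

\title{A Simple Proof of the \textsf{PSPACE}-Completeness of\\
the Ungar Games on Distributive Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Ungar game on the distributive lattice $J(P)$, two players take turns deleting a non-empty set of maximal elements from a finite poset $P$.
Hashimoto recently proved that deciding the winner is \textsf{PSPACE}-complete, even if every chain of $P$ has at most four elements and the Hasse diagram of $P$ is bipartite.
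We give a shorter proof by a move-for-move reduction from \textsc{Geography}, in which the deleted elements are exactly the vertices and edges that the players have added to their path.
The same method gives a short proof of Hashimoto's second theorem, that the problem is \textsf{NP}-complete if every chain has at most three elements.
\end{abstract}

\section{Introduction}

\subsection{Background}

Defant, Kravitz and Williams \cite{DKW24} associated a two-player game, the \emph{Ungar game}, with every finite lattice.
A finite distributive lattice is isomorphic to the lattice $J(P)$ of order ideals of a finite poset $P$, and in terms of $P$ the rules read as follows.
\begin{quote}
The players move alternately. A move deletes one or more maximal elements of what is left of $P$. A player who faces the empty poset loses.
\end{quote}
Defant et al.\ solved the game on Young's lattice, and asked whether it is \textsf{PSPACE}-complete to decide the winner when $P$ is the input.
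Paltrowitz \cite{Pal25} showed that logarithmic space suffices for graded $P$.
Hashimoto \cite{Has26a} then proved that the general problem is \textsf{PSPACE}-complete.

\subsection{Contribution and Organization}

We give a simpler proof of Hashimoto's theorem, including both of its restrictions on the poset.
Write $l(P)$ for the largest $k$ such that $P$ contains a chain $x_0 > x_1 > \dots > x_k$.

\begin{ThmA}[\cite{Has26a}]
Deciding the winner of the Ungar game on $J(P)$, given $P$, is \textsf{PSPACE}-complete.
It remains so for posets with $l(P) \le 3$ whose Hasse diagram is bipartite as an undirected graph.
\end{ThmA}

His companion result follows from the same two lemmas.

\begin{ThmB}[\cite{Has26a}]
Deciding whether the first player wins the Ungar game on $J(P)$, given $P$ with $l(P) \le 2$, is \textsf{NP}-complete.
\end{ThmB}

The proof of Theorem~\ref{thm:pspace} in \cite{Has26a}, the only earlier one that we know, starts from \textsc{Node-Kayles}.
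It makes a copy of the vertex set for every turn, joins consecutive copies by forced moves, and adds consistency checks between every two turns.
This takes 21 families of nodes and three moves per simulated move.
A separate deletion lemma, proved by induction, disposes of the partly used gadgets.

Two changes shorten the argument.
First, we start from \textsc{Geography}, where the players extend a path.
The end of the path already determines where the next move takes place, so each vertex and edge is represented only once.
The copies, the forced moves and the checks between turns all disappear.
Second, we determine exactly which positions of our construction survive strategy stealing.
This takes one inspection of three kinds of nodes, used or unused, and makes the deletion lemma unnecessary.

Several ingredients are borrowed.
The strategy-stealing Lemma~\ref{lem:stable} is \cite[Lemma~4.1]{DKW24}, and is also the starting point of \cite{Has26a}.
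The guards and pins of Section~\ref{sec:main} come from taking apart Hashimoto's gadget $\mathrm{SIM}(m,n)$; around a \textsc{Geography} vertex of in-degree $d$ they reassemble into $\mathrm{SIM}(d,1)$.
The proof of membership in \textsf{NP} is his, with its preprocessing step removed.
The only results that we use without proof are the hardness of \textsc{Geography} and of 3-SAT.

Section~\ref{sec:prelim} fixes terminology and proves the strategy-stealing lemma.
Section~\ref{sec:main} describes the construction, which yields Theorem~\ref{thm:pspace} in Section~\ref{subsec:pspace} and Theorem~\ref{thm:np} in Section~\ref{subsec:np}.

\subsection{Related Works}

The games are named for an operation on permutations in Ungar's solution of the slope problem \cite{Ung82}, which Defant and Li \cite{DL23} carried over to lattices.
Choi and Gan \cite{CG24} solved the games on the Young--Fibonacci and shifted staircase lattices.

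Other deletion games on posets are also hard at small height.
The poset game, in which a move deletes an element and everything above it, is \textsf{PSPACE}-complete on three levels \cite{FGG22} and even on two \cite{Has26b}.
J\"arleberg and Sj\"ostrand \cite{JS16} proved \textsf{PSPACE}-completeness at bounded height for pomax games, in which a player deletes one maximal element of their own color.

\section{Preliminaries}
\label{sec:prelim}

As in \cite{Has26a}, we play on a directed acyclic graph (DAG) $Q$, which we identify with its set of nodes.
If $x \to y$ is an arc, then $x$ is a \emph{parent} of $y$ and $y$ is a \emph{child} of $x$.
A \emph{position} is a subset $U \subseteq Q$, and a node of $U$ is \emph{available} if it has no parent in $U$.
A \emph{move} from $U$ is a non-empty set $S$ of available nodes, and the resulting position $U \setminus S$ is an \emph{option} of $U$.
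A position is an \emph{$\NN$-position} (the next player wins) if some option is a $\PP$-position, and a \emph{$\PP$-position} otherwise.
Play starts from $Q$.

This is the Ungar game on $J(P)$, where $P$ is $Q$ ordered by reachability, with parents above children.
Indeed, the positions that occur in play are order ideals, so their available nodes are their maximal elements.
The Hasse diagram of $P$ is a subgraph of $Q$, and $l(P)$ equals the largest number $l(Q)$ of arcs on a directed path.
Conversely, every poset arises in this way from its Hasse diagram.
It therefore suffices to prove the theorems for DAGs.

\begin{definition}
A node $y \in U$ is a \emph{private child} of $x$ in $U$ if $x$ is the only parent of $y$ in $U$.
The position $U$ is \emph{stable} if every available node has a private child.
\end{definition}

\begin{lemma}[\cite{DKW24}]
\label{lem:stable}
Every $\PP$-position is stable.
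Hence a position is an $\NN$-position if and only if one of its stable options is a $\PP$-position.
\end{lemma}

\begin{proof}
Suppose that $x$ is available in $U$ and has no private child.
Then every node available in $U \setminus \{x\}$ is already available in $U$.
If $U \setminus \{x\}$ is a $\PP$-position, then $\{x\}$ is a winning move from $U$.
Otherwise there is a winning move $S$ from $U \setminus \{x\}$, and $S \cup \{x\}$ is a winning move from $U$.
\end{proof}

\section{Main Results}
\label{sec:main}

Lemma~\ref{lem:stable} lets us impose rules on the set of deleted nodes.
Let $H$ be a DAG in which each node is given a set of other nodes, its \emph{supporters}, and some pairs of distinct nodes are declared to be \emph{conflicts}.
Call $R \subseteq H$ \emph{admissible} if every node of $R$ has a supporter in $R$ and no two nodes of $R$ conflict.
The \emph{restricted game} on $H$ is the Ungar game in which the set of all nodes deleted so far must stay admissible.
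That is:
\begin{quote}
Play starts with $R = \emptyset$. A move adds to $R$ a non-empty set $S \subseteq H \setminus R$ such that all parents of nodes of $S$ lie in $R$, and $R \cup S$ is admissible. A player with no move loses.
\end{quote}

To enforce the restriction, extend $H$ to a DAG $\Hh$ by adding
\begin{itemize}
\item for each $x \in H$, a \emph{guard} $x^*$ whose only parent is $x$;
\item for each $x \in H$ and each supporter $y$ of $x$, a \emph{pin} with parents $x^*$ and $y$;
\item for each conflict $\{x,y\}$, a \emph{pin} with parents $x$ and $y$.
\end{itemize}
Pins have no children, and the nodes of $H$ receive no new parents.

\begin{lemma}
\label{lem:restrict}
\leavevmode
\begin{enumerate}[(i)]
\item For $R \subseteq H$, the position $\Hh \setminus R$ is stable if and only if $R$ is admissible.
\item The Ungar game on $\Hh$ and the restricted game on $H$ have the same winner.
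\end{enumerate}
\end{lemma}

\begin{proof}
(i) We look for an available node of $\Hh \setminus R$ with no private child.
\begin{itemize}
\item A node $x \in H \setminus R$ always has the private child $x^*$.
\item A guard $x^*$ is available exactly when $x \in R$. It has a private child exactly when some supporter of $x$ lies in $R$.
\item A pin has no child. Since $R$ contains no guard, a pin is available exactly when it belongs to a conflict inside $R$.
\end{itemize}
So such a node exists if and only if $R$ is not admissible.

(ii) Let $R$ be admissible, so that $\Hh \setminus R$ is stable and has no available pin.
Each available guard has a pin as a private child.
A move that deletes the guard leaves this pin available, so its result is not stable.
Thus a move to a stable position deletes only nodes of $H$.
By (i), the stable options of $\Hh \setminus R$ are precisely the positions $\Hh \setminus (R \cup S)$, where $S$ is a move from $R$ in the restricted game.
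By Lemma~\ref{lem:stable} and induction on $|H \setminus R|$, the next player wins from $\Hh \setminus R$ if and only if the next player wins the restricted game from $R$.
Now take $R = \emptyset$.
\end{proof}

\subsection{The \textsf{PSPACE}-completeness}
\label{subsec:pspace}

We use the directed vertex version of \textsc{Geography}.
\begin{quote}
A directed graph $G$ and a vertex $s$ are given. Starting from the one-vertex path $s$, the players alternately extend the path along an edge from its last vertex to a vertex not yet on it. A player who cannot do so loses.
\end{quote}
Deciding the winner is \textsf{PSPACE}-complete by a theorem of Lichtenstein and Sipser \cite{LS80}, which builds on Schaefer's result for the edge version \cite{Sch78}.
For an edge $e = (u,v)$ we call $u$ the \emph{tail} and $v$ the \emph{head}.

\begin{theorem}
\label{thm:pspace}
Deciding the winner of the Ungar game on a DAG $Q$ is \textsf{PSPACE}-complete, even if $l(Q) \le 3$ and $Q$ is bipartite as an undirected graph.
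\end{theorem}

\begin{proof}
The game tree has depth at most $|Q|$, so depth-first search finds the winner in polynomial space.

For hardness, take an instance $(G,s)$ of \textsc{Geography}.
Discard all loops and all edges into $s$, since they can never be played.
The nodes of $H$ are the edges of $G$ and the vertices of $G$ other than $s$.
The arcs, supporters and conflicts are given by three rules.
\begin{enumerate}[(a)]
\item An edge is a child of its tail, unless the tail is $s$.
\item An edge and its head support each other.
\item Two edges conflict if they have the same tail or the same head.
\end{enumerate}
The DAG $Q = \Hh$ can be built in polynomial time; see Figure~\ref{fig:edge}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.2cm,y=1.3cm,>=stealth,
  c/.style={circle,draw,minimum size=8mm,inner sep=0pt,fill=black!15},
  g/.style={circle,draw,minimum size=8mm,inner sep=0pt},
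  d/.style={circle,fill,minimum size=2.2mm,inner sep=0pt}]
\foreach \k in {0,1,2,3} \node at (-4,-\k) {level \k};
\node[c] (u) at (-1,0) {$u$};
\node[c] (v) at (4,0) {$v$};
\node[c] (f) at (-2,-1) {$f$};
\node[c] (e) at (0,-1) {$e$};
\node[g] (vs) at (3,-1) {$v^*$};
\node[g] (es) at (0,-2) {$e^*$};
\node[d] (r) at (-1,-2) {};
\node[d] (q) at (1.5,-2) {};
\node[d] (p) at (4,-3) {};
\foreach \a/\b in {u/e,u/f,v/vs,e/es,e/r,f/r,e/q,vs/q,es/p,v/p}
  \draw[->] (\a) -- (\b);
\end{tikzpicture}
\caption{Part of $\Hh$ near an edge $e=(u,v)$ and a second edge $f$ with tail $u$. Nodes of $H$ are shaded, guards are white, and pins are dots.}
\label{fig:edge}
\end{figure}

Put the vertices on level $0$, the edges and the guards of vertices on level $1$, and the guards of edges on level $2$.
A pin either has both parents on level $1$, in which case we put it on level $2$, or has parents on levels $0$ and $2$, in which case we put it on level $3$.
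Every arc increases the level by $1$ or $3$.
Hence $l(Q) \le 3$, and the parity of the level is a proper $2$-coloring.

By Lemma~\ref{lem:restrict}(ii), it remains to show that the restricted game on $H$ is \textsc{Geography} on $(G,s)$.
Rules (b) and (c) say that $R \subseteq H$ is admissible if and only if
\begin{quote}
the edges in $R$ have distinct tails, and taking heads is a bijection from the edges in $R$ to the vertices in $R$.
\end{quote}
For a simple path $\pi$ starting at $s$, let $R_\pi$ consist of its edges and its vertices other than $s$.
This set is admissible, and it is empty for the one-vertex path.
Let $u$ be the last vertex of $\pi$.
If $e = (u,v)$ is an edge with $v$ not on $\pi$, then $\{e,v\}$ is a move from $R_\pi$, and it leads to the set of the extended path.

Conversely, let $S$ be any move from $R_\pi$.
Since $R_\pi$ and $R_\pi \cup S$ are both admissible, taking heads is a bijection from the edges in $S$ to the vertices in $S$.
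In particular, $S$ contains an edge.
By (a), every edge in $S$ has its tail on $\pi$.
That tail must be $u$, because every other vertex of $\pi$ is already the tail of an edge in $R_\pi$.
Since tails are distinct, $S$ contains exactly one edge $e = (u,v)$, and so $S = \{e,v\}$.
Finally, $v$ is not on $\pi$, because $v \in H \setminus R_\pi$.
Thus the moves from $R_\pi$ are exactly the \textsc{Geography} moves from $\pi$.
\end{proof}

\subsection{The \textsf{NP}-completeness for $l(Q) \le 2$}
\label{subsec:np}

Here we use the \textsf{NP}-completeness of 3-SAT \cite{GJ79}, the problem of deciding whether a conjunction of three-literal clauses is satisfiable.

\begin{theorem}
\label{thm:np}
Deciding whether a DAG $Q$ with $l(Q) \le 2$ is an $\NN$-position is \textsf{NP}-complete.
\end{theorem}

\begin{proof}
(Membership)
We claim that such a $Q$ is an $\NN$-position if and only if it has a stable option.
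That option is then a certificate which can be checked in polynomial time.

Lemma~\ref{lem:stable} gives the ``only if'' direction.
For the converse, let $S$ be a largest move from $Q$ such that $U = Q \setminus S$ is stable, and let $T$ be any move from $U$.
If all nodes of $T$ are available in $Q$, then $S \cup T$ is a larger move from $Q$, so $U \setminus T$ is not stable.
Otherwise some $x \in T$ has a parent in $Q$.
Let $y$ be a private child of $x$ in $U$.
Then $y$ is available in $U \setminus T$, and it has no child because $l(Q) \le 2$, so again $U \setminus T$ is not stable.
Thus $U$ has no stable option, and it is a $\PP$-position by Lemma~\ref{lem:stable}.

(Hardness)
Take a formula with clauses $C_1, \dots, C_m$, where $m \ge 2$ and indices are read modulo $m$.
Let $H$ have a node $(i,\lambda)$ for each literal $\lambda$ of each clause $C_i$, and no arcs; then $l(\Hh) \le 2$.
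The supporters of $(i,\lambda)$ are the nodes of $C_{i+1}$, and two nodes conflict if their literals are complementary.
A non-empty set is admissible exactly when it meets every clause and contains no complementary literals.
Such a set exists if and only if the formula is satisfiable.
The moves from $\Hh$ are the non-empty subsets of $H$.
So by Lemma~\ref{lem:restrict}(i) and the claim, $\Hh$ is an $\NN$-position if and only if the formula is satisfiable.
The construction takes polynomial time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG24}
Y.~Choi and K.~Gan.
Ungar games on the Young-Fibonacci and the shifted staircase lattices.
arXiv:2406.10927, 2024.

\bibitem{DKW24}
C.~Defant, N.~Kravitz, and N.~Williams.
The Ungar games.
\emph{Combinatorica}, 44, 2024. Numbering as in arXiv:2302.06552.

\bibitem{DL23}
C.~Defant and R.~Li.
Ungarian Markov chains.
\emph{Electronic Journal of Probability}, 28, 2023.

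\bibitem{FGG22}
S.~Fenner, D.~Grier, R.~Gurjar, A.~Korwar, and T.~Thierauf.
The complexity of poset games.
\emph{Journal of Graph Algorithms and Applications}, 26(1):1--14, 2022.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
W.~H. Freeman, 1979.

\bibitem{Has26a}
K.~Hashimoto.
The computational complexity of the Ungar games on distributive lattices.
arXiv:2610.11017, 2026.

\bibitem{Has26b}
K.~Hashimoto.
The two-level poset game is PSPACE-complete.
arXiv:2610.19558, 2026.

\bibitem{JS16}
E.~J\"arleberg and J.~Sj\"ostrand.
Pomax games -- a family of integer-valued partizan games played on posets.
\emph{Integers}, 16:G2, 2016.

\bibitem{LS80}
D.~Lichtenstein and M.~Sipser.
GO is polynomial-space hard.
\emph{Journal of the ACM}, 27(2):393--401, 1980.

\bibitem{Pal25}
J.~Paltrowitz.
The Ungar games on graded posets.
arXiv:2509.02959, 2025.

\bibitem{Sch78}
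T.~J. Schaefer.
On the complexity of some two-person perfect-information games.
\emph{Journal of Computer and System Sciences}, 16(2):185--225, 1978.

\bibitem{Ung82}
P.~Ungar.
$2N$ noncollinear points determine at least $2N$ directions.
\emph{Journal of Combinatorial Theory, Series A}, 33(3):343--347, 1982.

\end{thebibliography}

\end{document}
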